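\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
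\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Subadditivity of Kodaira dimension for slc pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Iitaka's subadditivity conjecture, in its logarithmic form, for projective slc pairs fibered over a smooth complex variety. We prove it whenever the general fiber $F$ satisfies $\dim F-\kappa(F)\le 3$, and in particular for all slc fourfolds. In the remaining cases we derive it from abundance for normal lc pairs of Kodaira dimension zero. The proof replaces the boundary by the polar divisor of one pluricanonical form, and then glues sections with the help of the finiteness of \textbf{B}-representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Iitaka's conjecture predicts that a fibration $X\to Y$ of smooth complex projective varieties, with general fiber $F$, satisfies $\kappa(X)\ge\kappa(F)+\kappa(Y)$. In other words, pluricanonical forms on the fiber and on the base should force the existence of pluricanonical forms on the total space.

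The inequality was proved by Viehweg \cite{Vie83} when $Y$ is of general type, by Koll\'ar \cite{Kol87} when $F$ is of general type, and by Kawamata \cite{Kaw85} when $F$ has a good minimal model. Among the later results for pairs are those of Kov\'acs and Patakfalvi \cite{KP17} on fibers of log general type, and of Cao and P\u{a}un \cite{CP17} on klt pairs over abelian varieties. Hashizume \cite{Has20} extended Kawamata's theorem to log canonical (lc) pairs, allowing a boundary on the base.

All these results concern normal varieties, whereas degenerations lead to semi-log canonical (slc) ones. The slc case is well understood under a positivity assumption. Semi-ampleness of the log canonical divisor descends from the normalization, by Fujino--Gongyo \cite{FG14} and Hacon--Xu \cite{HX16}, and Fujino \cite{Fuj18} proved semipositivity of direct images of relatively free pluricanonical sheaves. Without such an assumption the canonical ring need not be finitely generated \cite{Kol11}, and the minimal model program (MMP) can break down \cite[Example~5.4]{Fuj14}; see \cite{AK19,Lan26} for further work on these two questions. The Kodaira dimension of an slc pair can even be smaller than that of every component of its normalization (Example~\ref{ex:drop}). So subadditivity for slc pairs does not follow by normalizing, and we do not know of a previous treatment of it.

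We show that the theorem of Kawamata and Hashizume nevertheless extends to slc pairs. It uses the following case of the abundance conjecture, where $\kappa_\sigma$ is Nakayama's numerical dimension.
\begin{itemize}
\item[$(\mathrm A_\delta)$] \emph{If $(G,B)$ is a projective log smooth lc pair with $\dim G\le\delta$ and $\kappa(K_G+B)=0$, then $\kappa_\sigma(K_G+B)=0$.}
\end{itemize}
This is a theorem for $\delta\le3$ by \cite{KMM94}.

\begin{introthm}\label{thm:main}
Let $(X,\Delta)$ be a complex projective slc pair and $f\colon X\to Y$ a surjective morphism to a smooth projective variety, with very general fiber $(F,\Delta_F)$. Let $\Delta_Y$ be a reduced simple normal crossing divisor on $Y$, possibly zero, such that $f^{-1}(\Delta_Y)\subset\Supp\lfloor\Delta\rfloor$. Suppose that $\kappa(K_F+\Delta_F)\ge0$, and put $\delta=\dim F-\kappa(K_F+\Delta_F)$. If $\delta\le 3$, or more generally if $(\mathrm A_\delta)$ holds, then
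$$\kappa(X,K_X+\Delta)\ge\kappa(F,K_F+\Delta_F)+\kappa(Y,K_Y+\Delta_Y).$$
\end{introthm}

For $\delta\ge4$ the theorem is thus a reduction to a statement about normal varieties, which we do not prove. Abundance statements in all dimensions have been announced in recent preprints, for instance \cite{Ope26}; we make no use of them.

Here is an outline of the argument. We fix a suitable log pluricanonical section $s$ on the generic fiber of $f$, and regard it as a rational form on each component. We then discard $\Delta$ and consider only the forms whose poles are no worse than those of a power of $s$. This condition is birationally invariant and is stable under taking residues. It is also compatible with the gluing involution, because $s$ is. Taking residues repeatedly, we reach a variety $W_0$ on which enough of these forms have no residue at all. They are the sections of a pair with klt generic fiber, to which Hashizume's theorem applies.

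It remains to carry sections from $W_0$ back to $X$. By the finiteness of \textbf{B}-representations \cite{FG14}, we may assume that they are invariant under all birational automorphisms that fix $s$. We then extend them one dimension at a time. This induction is modeled on Fujino's admissible sections \cite{Fuj00}, and it uses the $\bP^1$-links that appear there and in Koll\'ar's theory of sources \cite[Chapter~4]{Kol13}. The difference is that we have no minimal model of $X$ or of its fibers to work on. Each pole condition is checked separately, on a minimal model over a codimension one point of the base of an Iitaka fibration.

\subsection*{Applications}
Theorem~\ref{thm:main} settles the question in low dimensions.

\begin{introthm}\label{thm:low}
Let $f\colon(X,\Delta)\to(Y,\Delta_Y)$ be as in the first two sentences of Theorem~\ref{thm:main}. The subadditivity inequality holds if $\dim X\le4$, if $\dim F\le3$, or if $\kappa(K_F+\Delta_F)=\dim F$.
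\end{introthm}

When $Y$ is a point, the proof shows that the Kodaira dimension of an slc pair is computed by a single klt pair.

\begin{introthm}\label{thm:klt}
Let $(X,\Delta)$ be a complex projective slc pair with $\kappa=\kappa(K_X+\Delta)\ge0$. Assume that $\dim X-\kappa\le 3$, or more generally that $(\mathrm A_{\dim X-\kappa})$ holds. Then there is a projective klt pair $(W,\Theta)$, mapping onto a component or an lc center of the normalization of $(X,\Delta)$, such that $\kappa(K_W+\Theta)=\kappa$. Moreover, every section of a sufficiently divisible multiple of $K_W+\Theta$ is integral over the ring of iterated residues on $W$ of log pluricanonical sections of $(X,\Delta)$.
\end{introthm}

Viehweg's refinement of the conjecture, which involves the variation of the fibers, fails for slc varieties; see Remark~\ref{rem:variation}.

\section{Preliminaries}

\subsection{Conventions and notation}
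We work over $\bC$, and all boundaries have rational coefficients. Varieties are irreducible, except for those underlying slc pairs. For singularities of pairs and the MMP we refer to \cite{KM98,Kol13}. We abbreviate simple normal crossing to \emph{snc}. A \emph{stratum} of an snc divisor is an irreducible component of an intersection of some of its components.

Let $L$ be a $\bQ$-Cartier divisor on a reduced projective scheme over a field. Its Iitaka dimension $\kappa(L)$ is the largest dimension of the image of a component under a map $|mL|$. It is $-\infty$ if no positive multiple of $L$ has a non-zero section. In a family, the Iitaka dimensions on the generic fiber and on a very general fiber agree.

An \emph{$m$-form} on a normal variety $W$ is a rational section of $\omega_W^{[m]}$; this notion depends only on $\bC(W)$. The integer $m$ is always even. A \emph{place} of $W$ is a prime divisor on a smooth projective model of $W$, identified with its valuation $v$. An $m$-form $t$ with $\ord_vt\ge-m$ has a Poincar\'e residue $\Res_vt$. This is an $m$-form on the divisor, and it is non-zero exactly when $\ord_vt=-m$. As $m$ is even, the double residue along two transversal divisors does not depend on their order.

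We use two standard facts. First, let $(W,B)$ be dlt, let $S$ be a component of $\lfloor B\rfloor$, and let $t$ be an $m$-form with $\ord_St=-m$. Then $S$ is normal, $B_S=\Diff_S(B-S)$ is effective, and
\begin{equation}\label{eq:adj}
\ddiv(\Res_St)+mB_S=(\ddiv t+mB)|_S .
\end{equation}
Second, let $(W,B)$ be log smooth and lc, and let $t\in H^0(W,m(K_W+B))$. Then
\begin{equation}\label{eq:strata}
\ord_vt\ge-m\text{ for all }v,\qquad \ord_vt\ge0\text{ if the center of $v$ is not a stratum of }\Supp B.
\end{equation}
Indeed, the log discrepancy of $v$ for $(W,\Supp B)$ is a non-negative integer, and it can vanish only if the center is a stratum.

\subsection{Sections on slc pairs}
An \emph{slc pair} $(X,\Delta)$ consists of a reduced, equidimensional, $S_2$ scheme $X$ with at worst nodes in codimension one, and of a boundary $\Delta$ containing no component of the conductor. One requires that $K_X+\Delta$ be $\bQ$-Cartier and that the normalization $(\bar X,\bar D+\bar\Delta)$ be lc, where $\bar D$ is the conductor. The normalization of $\bar D$ carries an involution $\tau$ over $X$.

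\begin{lemma}[{\cite[Proposition~5.8]{Kol13}}]\label{lem:glue}
Let $m$ be even with $m\Delta$ integral. A section of $m(K_{\bar X}+\bar D+\bar\Delta)$ comes from a section of $m(K_X+\Delta)$ if and only if its residue along $\bar D$ is $\tau$-invariant.
\end{lemma}

\begin{example}\label{ex:drop}
Fix distinct points $p_1,\dots,p_8\in\bP^1$. For $I\subset\{1,\dots,8\}$, let $X_I$ be the blow-up of $\bP^1\times\bP^1$ at the points $(p_i,0)$ with $i\notin I$. Let $E_i$ be the exceptional curves and $D_I$ the strict transform of $\bP^1\times\{0\}$, and put
$$\Delta_I=\bP^1\times\{\infty\}+\tfrac12\sum_{i\in I}\{p_i\}\times\bP^1+\tfrac12\sum_{i\notin I}E_i .$$
The different on $D_I$ is $\frac12\sum_{i=1}^8p_i$ for every $I$. The residues of the sections of $m(K_{X_I}+D_I+\Delta_I)$, however, are only the sections of $m(K_{\bP^1}+\frac12\sum_{i\in I}p_i)$. Glue the surfaces for $I=\{1,\dots,6\}$ and $I=\{3,\dots,8\}$ along the curves $D_I$. Both components of the resulting slc pair have Kodaira dimension one. The pair itself has Kodaira dimension zero, since a common residue can have poles only at $p_3,\dots,p_6$.
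\end{example}

\subsection{Marked varieties}
Fix $(Y,\Delta_Y)$ as in Theorem~\ref{thm:main}, with generic point $\eta$, and an even integer $m>0$. A place of a variety dominating $Y$ is \emph{horizontal} if it is trivial on $\bC(Y)$, and \emph{vertical} otherwise. It \emph{lies over $\Delta_Y$} if its center on $Y$ is contained in $\Delta_Y$.

\begin{definition}
A \emph{marked variety} $(W,s)$ is a smooth projective variety $W$ with a surjective morphism to $Y$ and a non-zero $m$-form $s$, such that $\ord_vs\ge-m$ for every horizontal place $v$. An \emph{isomorphism} of marked varieties is a birational map over $Y$ which matches the forms.

A horizontal place with $\ord_vs=-m$ is called \emph{polar}. We write $W_v$ for the corresponding divisor, equipped with the form $s_v=\Res_vs$.
\end{definition}

We usually omit $s$ from the notation, and we change the birational model freely.

\begin{definition}
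Let $R^\eta_k(W)$ be the space of $km$-forms $t$ such that
\begin{equation}\label{eq:H}
\ord_vt\ge\min\{0,\,k\ord_vs\}\quad\text{for every horizontal place }v.
\end{equation}
Let $R_k(W)\subset R^\eta_k(W)$ consist of the forms that also satisfy, for every vertical place $v$,
\begin{equation}\label{eq:V}
\ord_vt\ge-km\ \text{ if $v$ lies over }\Delta_Y,\qquad \ord_vt\ge0\ \text{ otherwise}.
\end{equation}
A form in $R^\eta_k(W)$ is \emph{cuspidal} if its residue along every polar place is zero.
\end{definition}

The direct sums $R(W)\subset R^\eta(W)$ of these spaces are graded domains, and they are preserved by isomorphisms of marked varieties.

Let $B^h$ be $\frac1m$ times the horizontal part of the divisor of poles of $s$ on $W$. Let $B$ be the sum of $B^h$ and the reduced preimage of $\Delta_Y$. We call the model $W$ \emph{good} if $\Supp(\ddiv s)\cup\Supp B$ is snc and every stratum of $\Supp B^h$ dominates $Y$. Every model is dominated by a good one: take a log resolution, and blow up the strata of $\Supp B^h$ that do not dominate $Y$, in order of increasing dimension. Any further divisor can be kept snc with the others in this process.

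\begin{lemma}\label{lem:rings}
Let $W$ be a good model of a marked variety, and put $S=\lfloor B^h\rfloor$.
\begin{enumerate}
\item We have $R_k(W)=H^0(W,km(K_W+B))$ and $R^\eta_k(W)=H^0(W_\eta,km(K_W+B))$.
\item The cuspidal forms in $R_k^\eta(W)$ are the elements of $H^0(W_\eta,km(K_W+B)-S)$.
\item If $v$ is polar, then $W_v$ is a marked variety, and $\Res_v$ defines ring homomorphisms $R^\eta(W)\to R^\eta(W_v)$ and $R(W)\to R(W_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $W_\eta$ we can write $\ddiv s=m(D-B)$, where $D\ge0$ has no component in common with $B$. A section of $km(K_W+B)$ on $W_\eta$ is then a form $t=\gamma s^k$ with $\ddiv\gamma\ge-kmD$.

In (a), the inclusions from left to right follow by testing on the prime divisors of $W$. Conversely, let $t$ be a section and $v$ a horizontal place. If the center of $v$ is not contained in $D$, then $\ord_vt\ge k\ord_vs$. If it is contained in $D$, then it is not a stratum of $\Supp B$, so $\ord_vt\ge0$ by \eqref{eq:strata}. This gives \eqref{eq:H}. The center of a vertical place not lying over $\Delta_Y$ is not a stratum of $\Supp B$ either, because the model is good. So \eqref{eq:strata} gives \eqref{eq:V} for global sections.

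The center of a polar place is a stratum of $S$, and the function $\gamma$ is regular at its generic point. Hence $v(\gamma)>0$ for all polar $v$ if and only if $\gamma$ vanishes along $S$. This is (b).

For (c), we pass to a good model on which $v$ is a divisor. By adjunction, that divisor is a good model of a marked variety, with boundary $(B-W_v)|_{W_v}$. Now apply (a).
\end{proof}

The \emph{Iitaka field} $I(W)$ is the algebraic closure in $\bC(W)$ of the field generated by the ratios $t/s^k$ with $t\in R^\eta_k(W)$. It contains $\bC(Y)$. By Lemma~\ref{lem:rings}, on every good model we have
$$\kappa(W/Y):=\trdeg_{\bC(Y)}I(W)=\kappa(W_\eta,K_W+B).$$
The \emph{defect} of $W$ is the transcendence degree of $\bC(W)$ over $I(W)$.

A polar place is \emph{dominant} if it is trivial on $I(W)$. Equivalently, $\Res_v$ is injective on every $R^\eta_k(W)$. We call $W$ \emph{primitive} if it has no dominant polar place. A primitive $W$ has a non-zero cuspidal form of positive degree: multiply $s$ by one non-zero form in the kernel of the residue along each component of $S$.

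\subsection{Preliminary results}
We rely on the following two theorems.

\begin{theorem}[{\cite[Theorem~3.9]{FG14}}]\label{thm:FG}
Let $(V,\Theta)$ be a projective log smooth klt pair, and let $l>0$ be such that $l\Theta$ is integral. Consider the birational automorphisms of $V$ that preserve $H^0(V,l(K_V+\Theta))$, viewed as a space of rational pluricanonical forms. They act on this space through a finite group.
\end{theorem}

\begin{theorem}[\cite{Has20}]\label{thm:Has}
Let $(V,\Theta)$ be a projective lc pair and $h\colon V\to Y$ a surjective morphism with connected fibers, such that $h^{-1}(\Delta_Y)\subset\Supp\lfloor\Theta\rfloor$. Suppose that a very general fiber $G$ satisfies $\kappa(K_G+\Theta_G)=\kappa_\sigma(K_G+\Theta_G)$. Then
$$\kappa(K_V+\Theta)\ge\kappa(K_G+\Theta_G)+\kappa(K_Y+\Delta_Y).$$
\end{theorem}

The next two lemmas are variants of known arguments, in the form that we need.

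\begin{lemma}\label{lem:mmp}
Let $g\colon W\to Z$ be a projective surjective morphism of smooth quasi-projective varieties with connected fibers. Let $(W,B)$ be log smooth and lc, with $K_W+B\sim_{\bQ,Z}D\ge0$. Assume that
\begin{enumerate}
\item $\kappa_\sigma(K_G+B|_G)=0$ for a very general fiber $G$, and
\item every prime divisor of $Z$ is dominated by a prime divisor of $W$ not contained in $\Supp D$.
\end{enumerate}
Then a $(K_W+B)$-MMP over $Z$ leads to a $\bQ$-factorial dlt pair $(W',B')$, and the divisors it contracts are exactly the components of $D$.
\end{lemma}

\begin{proof}
Only components of $D$ can be contracted. By (a), $D|_G$ is numerically equivalent to the negative part $N_\sigma(D|_G)\le D|_G$ of its divisorial Zariski decomposition \cite[Chapter~V]{Nak04}, so the two are equal. Hence, for an ample divisor $A$ and a small rational $\lambda>0$, the components of $D$ that dominate $Z$ lie in the relative stable base locus of $K_W+B+\lambda A$.

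By \cite{BCHM}, finitely many steps of the MMP with scaling of $A$ make this divisor semi-ample over $Z$, so they contract these components. By (b), what remains of $D$ is very exceptional over $Z$ in the sense of \cite{Bir12}. A further MMP contracts it, by \cite[Theorem~1.8]{Bir12}.
\end{proof}

The second lemma follows \cite[Proposition~2.1]{Fuj00} and \cite[Proposition~4.37]{Kol13}.

\begin{lemma}\label{lem:link}
Let $g\colon W\to Z$ be a projective surjective morphism of normal quasi-projective varieties with connected fibers. Let $(W,B)$ be $\bQ$-factorial and dlt, and let $s$ be an $m$-form with $\ddiv s=-mB$. Suppose that $S=\lfloor B\rfloor=\sum S_i$ is non-zero and that all lc centers dominate $Z$. For each $i$, let $\gamma_i\in\bC(S_i)$ be algebraic over $\bC(Z)$. Assume that
\begin{enumerate}
\item $\gamma_i$ and $\gamma_j$ have the same restriction to every component of $S_i\cap S_j$, and
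\item $\iota^*\gamma_j=\gamma_i$ for every birational map $\iota\colon S_i\dashrightarrow S_j$ over $Z$ with $\iota^*\Res_{S_j}s=\Res_{S_i}s$, where $i=j$ is allowed.
\end{enumerate}
Then all the $\gamma_i$ are pullbacks of one function $\gamma\in\bC(Z)$.
\end{lemma}

\begin{proof}
Let $\bar\zeta$ be the geometric generic point of $Z$. By (a), the $\gamma_i$ define a locally constant, Galois equivariant function on $S_{\bar\zeta}$. It suffices to show that this function is constant, so we may assume that $S_{\bar\zeta}$ is disconnected.

For small $\varepsilon>0$, the pair $(W,B-\varepsilon S)$ is klt and its log canonical divisor is not pseudo-effective over $Z$. By \cite{BCHM}, an MMP for it ends with a Mori fiber space $h\colon W''\to T$ over $Z$. On $W''$ we still have $\ddiv s=-mB''$. So $(W'',B'')$ is crepant to $(W,B)$, and its non-klt locus is the transform $S''$ of $S$. The connectedness theorem \cite[Theorem~5.48]{KM98}, applied on a common resolution, identifies the connected components of $S_{\bar\zeta}$ with those of $S''_{\bar\zeta}$.

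The divisor $S''$ is $h$-ample. Let $H\ne0$ be the sum of its components that dominate $T$. The other components are unions of fibers of $h$, since $\rho(W''/T)=1$. Hence every connected component of $S''_{\bar\zeta}$ contains a component of $H_{\bar\zeta}$, and $H_{\bar\zeta}$ is disconnected. As $T_{\bar\zeta}$ is irreducible, $H$ meets a general fiber of $h$ in a disconnected ample divisor. This forces the general fiber to be $\bP^1$, with $B''$ and $H$ both restricting to the sum of two points.

On the geometric generic fiber of $h$ we may therefore write $s=\sigma\otimes(dx/x)^m$, where $\sigma$ is constant along the fiber. The residues at $x=0$ and $x=\infty$ both equal $\sigma$, because $m$ is even. Thus the involution of the double cover $H\to T$ preserves the residue of $s$. By (b), the functions $\gamma_i$ on the components of $H$ come from one element $\gamma\in\bC(T)$. It is algebraic over $\bC(Z)$, hence lies in $\bC(Z)$. Our locally constant function takes the value $\gamma$ on every connected component.
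\end{proof}

\section{Reduction to klt fibers}

The main work is the proof of the following statement.

\begin{theorem}\label{thm:reduction}
Under the assumptions of Theorem~\ref{thm:main}, there are a projective log smooth lc pair $(W_0,\Theta)$ with $\dim W_0\le\dim X$ and a surjective morphism $W_0\to Y$, such that $\lfloor\Theta\rfloor$ is the reduced preimage of $\Delta_Y$ and
$$\kappa(W_{0,\eta},K_{W_0}+\Theta)\ge\kappa(F,K_F+\Delta_F),\qquad \kappa(W_0,K_{W_0}+\Theta)\le\kappa(X,K_X+\Delta).$$
\end{theorem}

Throughout this section we assume $(\mathrm A_\delta)$.

\subsection{Residues and the Iitaka fibration}\label{sec:residues}
Let $W$ be a marked variety of defect at most $\delta$. The restriction of a place of $W$ to $I(W)$ is either trivial or a multiple of a place $P$ of $I(W)$, by Abhyankar's inequality and \cite[Lemma~2.45]{KM98}. In the second case we say that the place \emph{lies over $P$}.

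Both proofs below use the following models. Suppose that we are given finitely many places of $W$, and possibly one place $P$ of $I(W)$. Choose a smooth projective model $Z\to Y$ of $I(W)$ on which $P$ is a divisor. Choose a good model $W$ with a morphism $g\colon W\to Z$, on which the given places are divisors and $\Supp(\ddiv s)\cup\Supp B\cup g^{-1}(P)$ is snc.

Over $\eta$, the morphism $g$ is the Iitaka fibration of $K_W+B$. So $K_W+B$ has $\kappa=0$ on a very general fiber of $g$, and $\kappa_\sigma=0$ there by $(\mathrm A_\delta)$. We finally shrink $Z$ around the generic point of $P$, so that each component of the above snc divisor dominates $Z$ or $P$. If no $P$ is given, we shrink $Z$ until they all dominate $Z$.

\begin{proposition}\label{prop:drop}
Let $v$ be a polar place of $W$.
\begin{enumerate}
\item If $v$ is dominant, then $I(W_v)$ is the algebraic closure of $I(W)$ in $\bC(W_v)$. In particular, $\kappa(W_v/Y)=\kappa(W/Y)$.
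\item If $v$ lies over a place $P$ of $I(W)$, then $\kappa(W_v/Y)<\kappa(W/Y)$. Moreover, for every dominant polar place $v_0$, the marked variety $W_{v_0}$ has a polar place lying over $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Apply Lemma~\ref{lem:mmp} with $D=\frac1m\ddiv s+B$. On the resulting model $W'$ we have $\ddiv s=-mB'$. The place $v$ is not a component of $D$, so it is a divisor $S'$ on $W'$. By \eqref{eq:adj}, $\ddiv s_v\le0$ on $S'$.

Let $t\in R^\eta_k(W_v)$. Condition \eqref{eq:H} shows that $t/s_v^k$ has no pole on the generic fiber of $S'\to Z$. This fiber is normal and projective, so $t/s_v^k$ is algebraic over $\bC(Z)=I(W)$. Conversely, $I(W)\subset I(W_v)$ by Lemma~\ref{lem:rings}(c).

(b) The place $P$ is horizontal, since $v$ is. Let $B^+$ be obtained from $B$ by raising to one the coefficients of all components of $g^{-1}(P)$. The divisor $D=\frac1m\ddiv s+B^+$ is effective, and neither $v$ nor $v_0$ is one of its components. Lemma~\ref{lem:mmp}, applied to $(W,B^+)$, gives a dlt pair $(W',B')$ with $\ddiv s=-mB'$ on which $v$ and $v_0$ are divisors $S'$ and $S_0'$.

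The argument of (a), applied to $S'\to P$, shows that the elements of $I(W_v)$ are algebraic over $\bC(P)$. Hence
$$\kappa(W_v/Y)\le\dim P-\dim Y<\kappa(W/Y).$$
Since $S_0'$ surjects onto $Z$, it contains a prime divisor $Q$ dominating $P$. This divisor lies in a component of the preimage of $P$ in $W'$, and that component has coefficient one in $B'$. So $Q$ has coefficient one in the different on $S'_0$, and it is polar by \eqref{eq:adj}.
\end{proof}

The second proposition says that all the pole conditions can be tested after one dominant residue.

\begin{proposition}\label{prop:compare}
Let $v_0$ be a dominant polar place of $W$, and let $t=\gamma s^k$ with $\gamma\in I(W)$. If $\Res_{v_0}t\in R_k(W_{v_0})$, then $t\in R_k(W)$.
\end{proposition}

\begin{proof}
We may assume that $\gamma\ne0$. Let $v$ be any place of $W$. If $v$ is trivial on $I(W)$, then it is horizontal and $\ord_vt=k\ord_vs$, so \eqref{eq:H} holds. Suppose instead that $v$ lies over $P$. Choose models as above for $v$, $v_0$ and $P$, and shrink $Z$ so that $\gamma$ is a unit away from $P$.

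Let $c_0$ be the largest rational number such that
$$D=\tfrac1m\ddiv s+B-c_0\,g^*P$$
is effective, and put $c=kmc_0+\ord_P\gamma$. Then
$$\ddiv t+kmB=kmD+c\,g^*P.$$
The condition to be checked at $v$ says exactly that this divisor has non-negative coefficient at $v$. So it is enough to prove that $c\ge0$.

By Lemma~\ref{lem:mmp}, we can contract $D$ and obtain $g'\colon(W',B')\to Z$. The place $v_0$ is a divisor $S'$ on $W'$. Choose a prime divisor $Q\subset S'$ dominating $P$. Let $b\ge0$ be its coefficient in the different, and $\mu>0$ its coefficient in $g'^*P|_{S'}$. By \eqref{eq:adj},
$$\ord_Qs_{v_0}+mb=mc_0\mu,\qquad \ord_Q(\Res_{v_0}t)+kmb=c\mu .$$
We must therefore show that $\ord_Q(\Res_{v_0}t)\ge-kmb$. There are three cases.
\begin{itemize}
\item \emph{$P$ is horizontal.} Then $c_0\ge0$ by the definition of $B^h$, so $\ord_Qs_{v_0}\ge-mb$. Condition \eqref{eq:H} at $Q$ gives $\ord_Q(\Res_{v_0}t)\ge\min\{0,-kmb\}=-kmb$.
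\item \emph{$P$ is vertical and does not lie over $\Delta_Y$.} Then \eqref{eq:V} gives $\ord_Q(\Res_{v_0}t)\ge0$.
\item \emph{$P$ lies over $\Delta_Y$.} Then every component of $g'^{-1}(P)$ has coefficient one in $B'$, so $b=1$. The inequality is \eqref{eq:V}.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}\label{sec:proof}
Put $\kappa=\kappa(K_F+\Delta_F)$. The proof has four steps.

\subsubsection{Choice of the form}
Let $A$ be the section ring on $X_\eta$ of a sufficiently divisible even multiple of $K_X+\Delta$. Let $\sZ$ be the finite set consisting of the components of $\bar X_\eta$ and the lc centers of $(\bar X_\eta,\bar D+\bar\Delta)$. For $V\in\sZ$, let $\fp_V\subset A$ be the homogeneous prime ideal of sections vanishing on $V$, and put
$$\kappa_V=\trdeg_{\bC(Y)}(A/\fp_V)-1.$$
The maximum of the $\kappa_V$ is $\kappa$, and it is attained at a component $V_0$.

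If $\kappa_V<\kappa$, then $\fp_V\not\subset\fp_{V_0}$. Taking a product, we find a homogeneous element $a\notin\fp_{V_0}$ of positive degree that lies in all such $\fp_V$. Choose $N>0$ so that $A_N$ maps every $V$ with $\kappa_V=\kappa$ onto a variety of dimension $\kappa$. Consider the linear system
$$\Lambda=a\cdot A_N\subset H^0(X_\eta,m(K_X+\Delta)),$$
which also fixes the even integer $m$. Let $s$ be a general element of $\Lambda$.

Let $\bar X_i$ be a component of $\bar X$ that dominates $Y$ and on which $s\ne0$. Since the normalization is lc, $s$ makes a resolution of $\bar X_i$ into a marked variety, which we also denote by $\bar X_i$. Let $\sC$ be the smallest class of marked varieties that contains these, and that is closed under isomorphisms and under passing from $W$ to $W_v$ for polar $v$.

\begin{claim}\label{claim:defect}
Every $W\in\sC$ satisfies $\kappa(W/Y)\ge\kappa$. In particular, its defect is at most $\delta$.
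\end{claim}

\begin{proof}
We first check that $\Lambda$ restricts into $R^\eta_1(\bar X_i)$. Take a resolution of $\bar X_{i,\eta}$ on which the divisors of the non-zero $m$-forms in $\Lambda$ are $M+\Phi$, where $M$ runs through a free linear system and $\Phi$ is a fixed divisor with snc support. By Bertini's theorem, $\ddiv s$ has snc support and its negative part is that of $\Phi$. So the poles of the elements of $\Lambda$ are bounded by those of $s$, and Lemma~\ref{lem:rings}(a) applies. By Lemma~\ref{lem:rings}(c), the iterated residues of $\Lambda$ on any $W\in\sC$ lie in $R^\eta_1(W)$.

Next, each $W\in\sC$ has a model with a morphism $\pi\colon W\to\bar X$, and a sub-lc divisor $\Delta_W$ on $W_\eta$, with the following properties.
\begin{itemize}
\item On $W_\eta$ we have $K_W+\Delta_W=\pi^*(K_{\bar X}+\bar D+\bar\Delta)$, and under this identification the iterated residue of $u\in\Lambda$ is $\pi^*u$.
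\item The images of $W_\eta$ and of the lc centers of $(W_\eta,\Delta_W)$ belong to $\sZ$.
\end{itemize}
This is clear for the $\bar X_i$, and it persists under crepant pullback to a higher model. A polar place of $W$ has coefficient one in $\Delta_W$ on a log resolution, because $\pi^*s$ is a section of $m(K_W+\Delta_W)$. So both properties pass from $W$ to $W_v$ by adjunction.

Now let $V=\pi(W_\eta)$. As $\pi^*s\ne0$, we have $a\notin\fp_V$, and so $\kappa_V=\kappa$. The functions $\pi^*(u/s)$ with $u\in\Lambda$ therefore generate a subfield of $I(W)$ of transcendence degree $\kappa$ over $\bC(Y)$.
\end{proof}

Thus the results of Section~\ref{sec:residues} apply to every member of $\sC$.

\subsubsection{Finiteness}
Let $\kappa_0\ge\kappa$ be the largest value of $\kappa(W/Y)$ on $\sC$. Choose $W_0\in\sC$ of smallest dimension among the members attaining it. By Proposition~\ref{prop:drop}(a), $W_0$ is primitive.

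Take a good model of $W_0$, and let $S=\lfloor B^h\rfloor$. There is a non-zero cuspidal form of positive degree, so $K_{W_0}+B-\varepsilon_0S$ is $\bQ$-effective on $W_{0,\eta}$ for some $0<\varepsilon_0<1$. Put $\Theta=B-\frac12\varepsilon_0S$. Then $\lfloor\Theta\rfloor$ is the reduced preimage of $\Delta_Y$, and
\begin{equation}\label{eq:fiber}
\kappa(W_{0,\eta},K_{W_0}+\Theta)=\kappa(W_{0,\eta},K_{W_0}+B)=\kappa_0\ge\kappa .
\end{equation}
This is the first inequality of Theorem~\ref{thm:reduction}.

Let $\Gamma$ be the automorphism group of the marked variety $W_0$. It acts on $R(W_0)$ and preserves the cuspidal forms. Let $J\subset R(W_0)$ be the subalgebra generated by the $\Gamma$-invariant cuspidal forms of positive degree.

\begin{claim}\label{claim:finite}
Let $k>0$ be such that $km\Theta$ is integral. Every $t\in H^0(W_0,km(K_{W_0}+\Theta))$ is integral over $J$.
\end{claim}

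\begin{proof}
By Lemma~\ref{lem:rings}, $t$ is a cuspidal element of $R_k(W_0)$. The cuspidal part of $R^\eta_k(W_0)$ is the space of sections of $km(K_{W_0}+B-\frac1{km}S)$ on $W_{0,\eta}$, where the pair is klt. Dividing by a fixed $km$-form on $Y$ identifies it, $\Gamma$-equivariantly, with a space of pluricanonical forms on the generic fiber.

Let $L$ be the algebraic closure of $\bC(Y)$ in $\bC(W_0)$. A subgroup of finite index in $\Gamma$ fixes $L$. Theorem~\ref{thm:FG} applies to it after base change to $\bar L\cong\bC$. So the orbit $\Gamma\cdot t$ is finite. Its elementary symmetric functions are invariant cuspidal elements of $R(W_0)$.
\end{proof}

\subsubsection{Extension}
Fix a $\Gamma$-invariant cuspidal form $t_0\in R_k(W_0)$ with $k>0$.

\begin{claim}\label{claim:extend}
There are forms $t_W\in R_k(W)$, for $W\in\sC$, such that $t_{W_0}=t_0$ and
\begin{enumerate}[{\rm(i)}]
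\item every isomorphism between members of $\sC$ matches these forms,
\item $\Res_vt_W=t_{W_v}$ for every polar place $v$ of $W$,
\item $t_W=0$ if $\kappa(W/Y)<\kappa_0$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $\dim W$ and distinguish three cases.

\smallskip
\emph{Case 1: $\kappa(W/Y)<\kappa_0$.} Put $t_W=0$. By Proposition~\ref{prop:drop}, $\kappa(W_v/Y)<\kappa_0$ for all polar $v$, so (ii) holds.

\smallskip
\emph{Case 2: $\kappa(W/Y)=\kappa_0$ and $W$ is primitive.} If $W$ is isomorphic to $W_0$, let $t_W$ be the pullback of $t_0$. It does not depend on the isomorphism, since $t_0$ is invariant. Otherwise put $t_W=0$. All residues of $t_W$ vanish. So do all the $t_{W_v}$, by Proposition~\ref{prop:drop}(b) and (iii).

\smallskip
\emph{Case 3: $\kappa(W/Y)=\kappa_0$ and $W$ has a dominant polar place $v_0$.} For each dominant polar place $v$, write $t_{W_v}=\gamma_vs_v^k$. By Proposition~\ref{prop:drop}(a), $\gamma_v$ is algebraic over $I(W)$.

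Choose $g\colon W\to Z$ as in Section~\ref{sec:residues}, with $v_0$ and $v$ as divisors. Lemma~\ref{lem:mmp} gives a dlt model $(W',B')$ with $\ddiv s=-mB'$, on which both are still divisors. After shrinking $Z$, all its lc centers dominate $Z$, and the components $S_i$ of $\lfloor B'\rfloor$ are dominant polar places. A component $Q$ of $S_i\cap S_j$ is a polar place of both $S_i$ and $S_j$. The two double residues of $s$ on $Q$ agree, because a dlt pair is snc at the generic point of $Q$.

Hence (i) and (ii) in smaller dimensions give both hypotheses of Lemma~\ref{lem:link}. We conclude that $\gamma:=\gamma_{v_0}$ lies in $I(W)$, and that $\gamma_v=\gamma$ for every dominant polar $v$. Put
$$t_W=\gamma s^k .$$
Then (ii) holds at all dominant polar places, and $t_W\in R_k(W)$ by Proposition~\ref{prop:compare}.

Let now $v$ be a polar place lying over a place $P$ of $I(W)$. By Proposition~\ref{prop:drop}(b) and (iii), $t_{W_v}=0$. So we must show that $\ord_P\gamma>0$, and we may assume that $\gamma\neq0$. The same proposition provides a polar place $w$ of $W_{v_0}$ lying over $P$. It is not dominant, because $I(W)\subset I(W_{v_0})$. Applying Proposition~\ref{prop:drop}(b) to $W_{v_0}$, and then (ii) and (iii), we get
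$$\Res_w(\gamma s_{v_0}^k)=\Res_wt_{W_{v_0}}=0 .$$
This means that $w(\gamma)>0$, and so $\ord_P\gamma>0$. Thus (ii) holds at $v$.

Finally, let $\sigma\colon W\dashrightarrow\widetilde W$ be an isomorphism. By (ii), and by (i) in smaller dimension, $\sigma^*t_{\widetilde W}$ and $t_W$ have the same residue along $v_0$. They are equal because $\Res_{v_0}$ is injective. This proves (i).
\end{proof}

\subsubsection{Descent}
Define a $km$-form $t$ on $\bar X$ as follows. On a component $\bar X_i$ that dominates $Y$ and on which $s\ne0$, it is $t_{\bar X_i}$. On the other components it is zero.

\begin{claim}\label{claim:descent}
The form $t$ descends to a section of $km(K_X+\Delta)$ on $X$.
\end{claim}

\begin{proof}
Along a horizontal prime divisor of $\bar X$, the pole of $t$ is bounded by that of $s^k$. Along a vertical one, $t$ has no pole unless the divisor lies over $\Delta_Y$. In that case the pole has order at most $km$, and the divisor is a component of $\lfloor\bar\Delta\rfloor$. Hence $t$ is a section of $km(K_{\bar X}+\bar D+\bar\Delta)$.

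By Lemma~\ref{lem:glue}, it remains to compare the residues of $t$ along a component $D_1$ of $\bar D$ and along $D_2=\tau(D_1)$. The involution $\tau$ commutes with the maps to $Y$. If $D_1$ and $D_2$ are vertical, they do not lie over $\Delta_Y$, because $\Delta$ contains no component of the conductor. So both residues of $t$ vanish.

Suppose that they are horizontal. As $s$ is a section on $X_\eta$, its residues along $D_1$ and $D_2$ correspond under $\tau$. If these are zero, then so are the residues of $t$, by \eqref{eq:H} or because $t=0$ on the component concerned. Otherwise $D_1$ and $D_2$ are polar places, and $\tau$ is an isomorphism between the corresponding members of $\sC$. It matches the residues of $t$ by (i) and (ii) of Claim~\ref{claim:extend}.
\end{proof}

The marked variety $W_0$ is obtained from some $\bar X_i$ by a sequence of residues. Their composite is a ring homomorphism $R(\bar X_i)\to R(W_0)$, and it sends $t|_{\bar X_i}$ to $t_0$. Thus every element of $J$ is the iterated residue of an element of the log canonical ring of $(X,\Delta)$. Lifts of algebraically independent homogeneous elements of $J$ are algebraically independent on $\bar X_i$. Together with Claim~\ref{claim:finite}, this gives
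$$\kappa(X,K_X+\Delta)\ge\kappa(W_0,K_{W_0}+\Theta).$$
Theorem~\ref{thm:reduction} is proved.\qed

\section{Applications to subadditivity}

\subsection{The general inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(W_0,\Theta)\to Y$ be given by Theorem~\ref{thm:reduction}. We may replace $W_0$ by a log resolution and $\Theta$ by its strict transform plus the reduced exceptional divisor. This changes neither the Kodaira dimension of the pair nor that of its generic fiber, and $\lfloor\Theta\rfloor$ still contains the preimage of $\Delta_Y$.

Resolving the Stein factorization, we may therefore assume that the morphism factors as $W_0\to Y'\to Y$. Here $W_0\to Y'$ has connected fibers, $Y'$ is smooth, projective and generically finite over $Y$, and the reduced preimage $\Delta_{Y'}$ of $\Delta_Y$ is snc. The logarithmic ramification formula gives $\kappa(K_{Y'}+\Delta_{Y'})\ge\kappa(K_Y+\Delta_Y)$.

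A very general fiber $G$ of $W_0\to Y'$ satisfies $\dim G\le\dim F$ and $\kappa(K_G+\Theta_G)\ge\kappa(K_F+\Delta_F)\geq 0$. So the fibers of its Iitaka fibration have dimension at most $\delta$. On a log resolution they have $\kappa_\sigma=0$, by $(\mathrm A_\delta)$. The easy addition inequality for $\kappa_\sigma$ \cite[Proposition~V.2.7]{Nak04} then shows that $\kappa_\sigma(K_G+\Theta_G)=\kappa(K_G+\Theta_G)$. By Theorem~\ref{thm:reduction} and Theorem~\ref{thm:Has} over $(Y',\Delta_{Y'})$,
\begin{align*}
\kappa(K_X+\Delta)\ge\kappa(K_{W_0}+\Theta)&\ge\kappa(K_G+\Theta_G)+\kappa(K_{Y'}+\Delta_{Y'})\\
&\ge\kappa(K_F+\Delta_F)+\kappa(K_Y+\Delta_Y).\qedhere
\end{align*}
\end{proof}

\subsection{Low dimensions and the absolute case}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The inequality is trivial if $Y$ is a point or if $\kappa(K_F+\Delta_F)=-\infty$. Otherwise each of the three hypotheses implies $\delta\le3$.
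\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klt}]
Carry out the construction of Section~\ref{sec:proof} with $Y$ a point. The pair $(W_0,\Theta)$ is klt, and the two inequalities of Theorem~\ref{thm:reduction} give $\kappa(K_{W_0}+\Theta)=\kappa$. The morphism to $\bar X$ is the one in the proof of Claim~\ref{claim:defect}. The integrality statement is Claim~\ref{claim:finite}, since $J$ consists of iterated residues of sections on $X$.
\end{proof}

\begin{remark}\label{rem:variation}
For smooth varieties with $\kappa(Y)\ge0$, Viehweg's refinement \cite{Vie83} replaces $\kappa(Y)$ by the maximum of $\kappa(Y)$ and the number of birational moduli of the fibers. For slc fibers, the natural birational maps are those that are isomorphisms at the generic points of the conductor. With this notion the refinement is false.

Let $E$ be an elliptic curve, $\sigma$ the automorphism $(x,y)\mapsto(x+y,y)$ of $E\times E$, and $L$ an ample line bundle on $E\times E$. Glue the two tautological sections of $\bP(L\oplus\sigma^*L)$ by means of $\sigma$. The ample bundle $\sO(1)$ descends, so we obtain a projective normal crossing threefold $X$. Since $\sigma$ preserves $dx\wedge dy$, Lemma~\ref{lem:glue} shows that $2K_X\sim0$.

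The coordinate $y$ defines a morphism $X\to E$. Its fiber over $y$ is a ruled surface over $E$ in which two sections are identified by the translation by $y$. The birational class of the fiber determines $y$ up to the finite group $\operatorname{Aut}(E,0)$. Thus the fibers have one modulus, although $X$, the base and the fibers all have Kodaira dimension zero.
\end{remark}

\end{document}
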